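\documentclass[12pt,twoside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Orth}{\mathsf{O}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\dv}{\operatorname{div}}
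\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[A Noether bound for zeroth Poisson homology]{A sharp Noether
bound for the zeroth Poisson homology of symplectic quotient
singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $V$ be a complex symplectic vector space and $G<\Sp(V)$ a finite
  subgroup. We prove that every homogeneous polynomial on $V$ of degree
  greater than $2|G|-4$ is a sum of Poisson brackets $\{f,h\}$ with $f$
  invariant under $G$. In particular, the zeroth Poisson homology of
  $V/G$ lies in degrees at most $2|G|-4$. This bound is attained for
  every order $|G|\geq 2$ and in every dimension. Earlier closed-form
  bounds required $G$ to preserve a Lagrangian subspace, and could grow
  with $\dim V$. As consequences, the zeroth Poisson homology has
  dimension less than $4^{|G|}$ for all $V$, and traces on a filtered
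  quantization of $V/G$ are determined in filtration degree $2|G|-4$.
  We also show that, for $|G|\geq 5$, the invariant polynomials are
  generated as a Lie algebra in degrees less than $2|G|$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result}
Let $(V,\omega)$ be a complex symplectic vector space of dimension
$2n>0$, and let $G<\Sp(V)$ be a finite subgroup. Let
$\OO=\bigoplus_{d\geq 0}\OO_d$ be the Poisson algebra of polynomial
functions on $V$, graded by degree, so that the bracket has degree
$-2$. The invariants $\OO^G$ are the functions on the quotient
singularity $V/G$. We study the graded vector spaces
\begin{equation}
  \HP_0(\OO^G):=\OO^G/\{\OO^G,\OO^G\},\qquad
  \HP_0(\OO^G,\OO):=\OO/\{\OO^G,\OO\}.
\end{equation}
The first is the \emph{zeroth Poisson homology} of $V/G$, and elements
of its dual are called \emph{Poisson traces}. Averaging over $G$
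identifies it with the $G$-invariant part of the second.

Answering a question of Alev and Farkas \cite{AF}, Berest, Etingof, and
Ginzburg \cite[\S 7]{BEG} proved that these spaces are
finite-dimensional; another proof is in \cite{ESdm}. Each graded piece
can be found by linear algebra. To find the whole space in this way,
one has to know in which degree it ends.

The corresponding question about generators of $\OO^G$ was settled by
Noether \cite{No}: the algebra $\OO^G$ is generated in degrees at most
$|G|$, whatever $V$ is, and cyclic groups show that this is optimal.
Our main result is the counterpart of her theorem for the Poisson
bracket.

\begin{theorem}\label{mt}\leavevmode
\begin{enumerate}
\item[(i)] For every finite subgroup $G<\Sp(V)$, the spaces
  $\HP_0(\OO^G,\OO)$ and $\HP_0(\OO^G)$ vanish in all degrees greater
  than $2|G|-4$.
\item[(ii)] For all $m\geq 2$ and $n\geq 1$, there is a cyclic subgroup
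  $G<\Sp_{2n}(\C)$ of order $m$ such that both spaces are nonzero in
  degree $2m-4$.
\end{enumerate}
\end{theorem}

The problem of bounding the top degree explicitly was taken up by
Etingof, Gong, Pacchiano, Ren, and Schedler in \cite{EGPRS}. When
$G<\GL_n(\C)<\Sp_{2n}(\C)$, they obtained the bound
\begin{equation}\label{oldbound}
  2\sum_{i=1}^n(d_i-2),
\end{equation}
where $d_1,\ldots,d_n$ are the degrees of a regular sequence of
homogeneous $G$-invariants on $\C^n$ \cite[\S 3.1]{EGPRS}. For symmetric
groups this goes back to Mathieu \cite{Ma}. For a general subgroup of
$\Sp(V)$, the bound in \cite[\S 4]{EGPRS} comes from the eigenvalues of
a matrix which must be computed for each pair $(G,V)$. The graded space
$\HP_0(\OO^G)$ is known exactly in several families, among them the
subgroups of $\SL_2(\C)$ \cite{AL} and their wreath products
\cite{ESsym}. We know of no earlier closed-form bound for arbitrary $G$,
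and of none depending on $|G|$ alone.

\begin{remark}
  For the cyclic group of order $m$ acting on $\C^n$ by scalars, the
  best value of \eqref{oldbound} is $2n(m-2)$, while the top degree is
  $2(m-2)$. On the other hand, \eqref{oldbound} is usually much smaller
  than $2|G|-4$ for complex reflection groups. Theorem \ref{mt} gives
  the best bound in terms of $|G|$ and $\dim V$. We do not classify the
  groups which attain it.
\end{remark}

\subsection{Dimension, quantizations, and Lie generators}
The dimension of $\HP_0(\OO^G,\OO)$ is at most
$\prod_{i=1}^{2n}(e_i-1)$, where the $e_i$ are the degrees of a regular
sequence of homogeneous elements of $\OO^G$ \cite[\S 2]{EGPRS}. For a
fixed group, this product can grow exponentially with $n$. Theorem
\ref{mt} implies that the dimension itself stays bounded.

\begin{corollary}\label{dimcor}
  We have $\dim\HP_0(\OO^G,\OO)<4^{|G|}$. Hence, as $V$ runs over all
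  faithful symplectic representations of a fixed finite group $G$, only
  finitely many Hilbert series of $\HP_0(\OO^G,\OO)$ and of
  $\HP_0(\OO^G)$ occur.
\end{corollary}

A \emph{filtered quantization} of $\OO^G$ is a filtered associative
algebra $\cA=\bigcup_{i\geq 0}\cA_{\leq i}$ with $\gr\cA=\OO^G$, whose
commutator lowers the filtration degree by two and induces the Poisson
bracket. Examples are the $G$-invariants of the Weyl algebra and, more
generally, the spherical symplectic reflection algebras of \cite{EG} at
$t=1$.

\begin{corollary}\label{quantcor}
  For every filtered quantization $\cA$ of $\OO^G$,
  \begin{equation}\label{quantfla}
    \cA=\cA_{\leq 2|G|-4}+[\cA,\cA].
  \end{equation}
  In particular, two finite-dimensional semisimple $\cA$-modules are
  isomorphic if their characters agree on $\cA_{\leq 2|G|-4}$.
\end{corollary}

Theorem \ref{mt} does not by itself bound the degrees of generators of
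$\OO^G$ as a Lie algebra, because a bracket with a linear or quadratic
function does not raise degree. A variant of the proof avoids such
brackets, and gives the following.

\begin{theorem}\label{liethm}
  The Lie algebra $\OO^G$ is generated by its elements of degree at most
  $\max(2|G|-1,\,|G|+4)$. In particular, if $|G|\geq 5$, it is generated
  in degrees less than $2|G|$.
\end{theorem}

By Theorem \ref{mt}(ii), a generator of degree $2|G|-4$ can be
necessary.

\subsection{Brackets and divergences}\label{divsec}
We regard polynomial vector fields as polynomial maps $V\to V$. The
Hamiltonian vector field $\xi_f$ of $f\in\OO$ is normalized by
$\omega(\xi_f(x),u)=\partial_uf(x)$ for $u\in V$, and
$\{f,h\}=\xi_f(h)$. Thus the Hamiltonian vector field of the linear
function $\omega(u,-)$ is $\partial_u$. Since $\dv\xi_f=0$, we have
\begin{equation}\label{divfla}
  \dv\Bigl(\sum_i h_i\,\xi_{f_i}\Bigr)=\sum_i\{f_i,h_i\}.
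\end{equation}
So $\{\OO^G,\OO\}$ is the space of divergences of $\OO$-linear
combinations of the fields $\xi_f$, $f\in\OO^G$.

We will specify such combinations by polynomials on $V\times V$. For
$F(x,y)=\sum_if_i(x)h_i(y)$, put
\begin{equation}
  \nu_F:=\sum_ih_i\,\xi_{f_i},\qquad\text{that is,}\qquad
  \nu_F(y)=\xi_{F(-,y)}(y).
\end{equation}
The vector $\nu_F(y)$ depends only on the differential of
$x\mapsto F(x,y)$ at $x=y$.

We will also need the standard identity
\begin{equation}\label{leibniz}
  \{f_1f_2,h\}=\{f_1,f_2h\}+\{f_2,f_1h\},
\end{equation}
which we use, as in \cite{ESsym}, to restrict the first argument of a
bracket to a set of algebra generators.

\subsection{Ideals attached to subgroups}
The proof is an induction which involves all subgroups of $G$ at once.
We now state the result that this induction proves. A product of
subspaces of $\OO$ will always mean the span of the products of their
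elements, and an empty product is $\C$. Let $\fm:=\OO_{\geq 1}$.

\begin{definition}
  For a subgroup $K\subseteq G$, let $\II_K$ be the ideal of polynomials
  $\Lambda(x,y)$ on $V\times V$ such that $\Lambda(gy,y)=0$ for all
  $g\in G\setminus K$ and $y\in V$. Let $\widetilde\II_K\subseteq\II_K$
  consist of those $\Lambda$ which also satisfy $\Lambda(0,y)=0$. Let
  $\fc_K$ and $\widetilde\fc_K$ be the images of $\II_K$ and
  $\widetilde\II_K$ in $\OO$ under restriction to the diagonal $x=y$.
\end{definition}

All of these ideals are homogeneous. We have $\fc_G=\OO$ and
$\widetilde\fc_G=\fm$, while
$\widetilde\fc_K\subseteq\fc_K\subseteq\fm$ for $K\neq G$.

For $g\in G$, let $L_g\subseteq V^*$ be the space of linear forms which
vanish on the fixed space $V^g$. For a subgroup $H$, let
$\Sigma(H):=(H\setminus\{1\})\times\{1,2\}$, and write $L_\sigma:=L_g$
for $\sigma=(g,i)$. Thus $(L_\sigma)_{\sigma\in\Sigma(H)}$ is a list of
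$2|H|-2$ spaces, with two entries for each nonidentity element of $H$.

\begin{definition}
  For $0\leq r\leq 2|H|-2$, set
  \begin{equation}
    P_r(H):=\sum_{T\subseteq\Sigma(H),\ |T|=r}\ \
    \prod_{\sigma\in\Sigma(H)\setminus T}L_\sigma
    \ \subseteq\ \OO_{2|H|-2-r}.
  \end{equation}
  Also set $P_{-1}(H):=0$.
\end{definition}

\begin{theorem}\label{mtt}
  For every subgroup $H\subseteq G$ and all $0\leq r\leq 2|H|-2$,
  \begin{align}
    \fc_H^{\,r+2}\,P_r(H)&\subseteq\{\OO^G,\OO\}+\OO_{\leq 2|G|-4},
      \label{mtt1}\\
    \widetilde\fc_H^{\,r+2}\,P_r(H)&\subseteq\{\OO^G_{\geq 3},\OO\}.
      \label{mtt2}
  \end{align}
\end{theorem}

We will apply this with $H=G$ and $r=2|G|-2$, where $P_r(H)=\C$.

The proof, given in \S\ref{mttsec}, balances two counts. To pass from
$r-1$ to $r$ we use the Euler vector field of a fixed space $V^K$, and
this costs one factor of $\fc_K$. The factors are supplied by the cosets
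of $K$. A single linear form on $V\times V$ can vanish on the graphs of
all the elements of a coset, whereas each nontrivial coset contributes
$2|K|$ entries to our list. This yields $2|K|$ factors, and the
subgroups that occur at step $r$ satisfy $2|K|\geq r+2$.

\begin{remark}
  The ideal of the union of the graphs of the elements of $G$ was
  brought into invariant theory by Derksen \cite{De}, and used for
  degree bounds by Derksen and Sidman \cite{DS}. Products of linear
  forms vanishing on these graphs underlie the proof of Noether's bound
  due to Fogarty \cite{Fo} and Benson. We borrow both ideas. The Euler
  vector field is used as in the usual proof of the Poincar\'e lemma.
\end{remark}

\section{Proof of Theorem \ref{mtt}}\label{mttsec}
For a subgroup $K\subseteq G$, let
$\pi_K:=\frac{1}{|K|}\sum_{k\in K}k$ be the projection of $V$ onto $V^K$.
Let $L_K\subseteq V^*$ be the annihilator of $V^K$, and let
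$I_K:=\OO L_K$ be the ideal of $V^K$. If $K$ is generated by a set $S$,
then $V^K=\bigcap_{g\in S}V^g$, so
\begin{equation}\label{genfla}
  L_K=\sum_{g\in S}L_g.
\end{equation}

We prove \eqref{mtt1} and \eqref{mtt2} together. Throughout this section,
the ideals $\fd_K$ and the subspace $B\subseteq\OO$ are given by one of
the following two choices:
\begin{align}
  \fd_K&=\fc_K\ \text{ for all }K, &
  B&=\{\OO^G,\OO\}+\OO_{\leq 2|G|-4};\label{case1}\\
  \fd_K&=\widetilde\fc_K\ \text{ for all }K, &
  B&=\{\OO^G_{\geq 3},\OO\}.\label{case2}
\end{align}

For $\Lambda\in\II_K$ and $k\in K$, put $\Lambda^{(k)}(y):=\Lambda(ky,y)$.
The substitution $x\mapsto kx$ preserves $\II_K$ and $\widetilde\II_K$.
Hence $\Lambda^{(k)}\in\fc_K$, and $\Lambda^{(k)}\in\widetilde\fc_K$ if
$\Lambda\in\widetilde\II_K$. Since $ky=y$ for $y\in V^K$, we also have
\begin{equation}\label{twistcong}
  \Lambda^{(k)}\equiv\Lambda^{(1)}\pmod{I_K}.
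\end{equation}

All the brackets used in this section come from the next lemma.

\begin{lemma}\label{interp}
  Let $\Lambda_1,\Lambda_2\in\II_K$, and let $\Theta$ be a polynomial on
  $V\times V$ such that $\Theta(y,y)=0$ and $\Theta(kx,y)=\Theta(x,y)$
  for all $k\in K$. Then, for every $h\in\OO$,
  \begin{equation}\label{interpfla}
    \dv\Bigl(h\sum_{k\in K}\Lambda_1^{(k)}\Lambda_2^{(k)}\,
    \nu_\Theta\Bigr)\in\{\OO^G,\OO\}.
  \end{equation}
  If $\Theta$, $\Lambda_1$, and $\Lambda_2$ all vanish on $x=0$, then
  this element lies in $\{\OO^G_{\geq 3},\OO\}$.
\end{lemma}
\begin{proof}
  Consider
  \begin{equation}
    F(x,y):=\sum_{g\in G}\Theta(gx,y)\,\Lambda_1(gx,y)\,\Lambda_2(gx,y).
  \end{equation}
  It is $G$-invariant in $x$, so $F=\sum_if_i(x)h_i(y)$ with
  $f_i\in\OO^G$. Under the additional hypothesis, $F$ vanishes to order
  at least three on $x=0$, and we can take $f_i\in\OO^G_{\geq 3}$.

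  We compute $\nu_F$ term by term. If $g\notin K$, then both
  $\Lambda_1(gx,y)$ and $\Lambda_2(gx,y)$ vanish at $x=y$, so the
  differential of this term vanishes there. If $g=k\in K$, then the term
  equals $\Theta(x,y)\Lambda_1(kx,y)\Lambda_2(kx,y)$, and its first
  factor vanishes at $x=y$. Therefore
  \begin{equation}
    \nu_F=\sum_{k\in K}\Lambda_1^{(k)}\Lambda_2^{(k)}\,\nu_\Theta.
  \end{equation}
  By \eqref{divfla}, $\dv(h\nu_F)=\sum_i\{f_i,hh_i\}$.
\end{proof}

Taking $K=\{1\}$ and $\Theta(x,y)=\omega(u,x-y)$, for which
$\nu_\Theta=\partial_u$, we obtain
\begin{equation}\label{derivfla}
  \partial_u\bigl(\fc_{\{1\}}^2\bigr)\subseteq\{\OO^G,\OO\}
  \qquad\text{for all }u\in V.
\end{equation}
Next we apply the lemma to the Euler vector field of $V^K$.

\begin{lemma}\label{euler}
  Suppose that $V^K\neq 0$. Let $m\geq 2$, and let $\chi$ belong to the
  subalgebra $\Sym(L_K)\subseteq\OO$. Then
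  \begin{equation}
    \fd_K^{\,m}\,\chi\subseteq B+\fd_K^{\,m-1}I_K\,\chi.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\Theta(x,y):=\omega(\pi_Ky,x)$. As $K$ preserves $\omega$ and
  fixes $\pi_Ky$, we have $\Theta(kx,y)=\Theta(x,y)$ for $k\in K$.
  Averaging over $K$ gives $\Theta(y,y)=\omega(\pi_Ky,\pi_Ky)=0$. Also
  $\Theta(0,y)=0$. The vector field $E_K:=\nu_\Theta$ is the linear map
  $y\mapsto\pi_Ky$. It has divergence $\dim V^K$, and it annihilates
  $L_K$, hence $\chi$. It agrees with the Euler vector field of $V$ at
  all points of $V^K$, so
  \begin{equation}\label{eulercong}
    E_K(\lambda)\equiv d\lambda\pmod{I_K}
    \qquad\text{for }\lambda\in\OO_d.
  \end{equation}

  The ideal $\fd_K^{\,m}$ is spanned by the products
  $\lambda_1\cdots\lambda_m$ of homogeneous elements of $\fd_K$. Fix
  such a product, of degree $e$. For $i=1,2$, write
  $\lambda_i=\Lambda_i^{(1)}$, where $\Lambda_i$ is homogeneous of the
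  same degree as $\lambda_i$, and lies in $\II_K$ in case \eqref{case1}
  and in $\widetilde\II_K$ in case \eqref{case2}. Put
  \begin{equation}
    \mu:=\frac{1}{|K|}\sum_{k\in K}
    \Lambda_1^{(k)}\Lambda_2^{(k)}\lambda_3\cdots\lambda_m.
  \end{equation}
  Each summand is a product of $m$ homogeneous elements of $\fd_K$.
  Applying \eqref{twistcong} to one factor at a time, and
  \eqref{eulercong} together with the Leibniz rule, we find
  \begin{equation}\label{mucong}
    \mu\equiv\lambda_1\cdots\lambda_m,\qquad E_K(\mu)\equiv e\mu
    \pmod{\fd_K^{\,m-1}I_K}.
  \end{equation}
  By Lemma \ref{interp}, $B$ contains
  \begin{equation}
    \dv(\mu\chi E_K)=\bigl(E_K(\mu)+(\dim V^K)\,\mu\bigr)\chi.
  \end{equation}
  By \eqref{mucong}, this is congruent to
  $(e+\dim V^K)\lambda_1\cdots\lambda_m\chi$ modulo
  $\fd_K^{\,m-1}I_K\chi$. The coefficient is positive, so the lemma
  follows.
\end{proof}

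We will use Lemma \ref{euler} for those $\chi$ for which the error term
belongs to the previous step of the induction. For $0\leq r\leq 2|K|-2$,
define
\begin{equation}
  X_r(K):=\bigl\{\chi\in\Sym^{2|K|-2-r}(L_K)\ \bigm|\
  L_K\,\chi\subseteq P_{r-1}(K)\bigr\}.
\end{equation}
In particular, $X_0(\{1\})=\C$, and $X_0(K)=0$ for $K\neq\{1\}$.

\begin{lemma}\label{step}
  For every subgroup $K$ and all $0\leq r\leq 2|K|-2$,
  \begin{equation}
    \fd_K^{\,r+2}X_r(K)\subseteq B+\fd_K^{\,r+1}P_{r-1}(K).
  \end{equation}
\end{lemma}
\begin{proof}
  By definition, $I_KX_r(K)\subseteq\OO P_{r-1}(K)$. If $V^K\neq 0$, the
  assertion therefore follows from Lemma \ref{euler}.

  Suppose that $V^K=0$, so that $L_K=V^*$ and $I_K=\fm$. If
  $\fd_K\subseteq\fm$, then
  $\fd_K^{\,r+2}X_r(K)\subseteq\fd_K^{\,r+1}I_KX_r(K)$, and we are done.

  This leaves only case \eqref{case1} with $K=G$ and $V^G=0$. Here
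  $\fd_G=\OO$, and $\OO X_r(G)\subseteq X_r(G)+\OO P_{r-1}(G)$. So we
  must show that $X_r(G)\subseteq B$. For $r=0$ this space is zero, and
  for $r\geq 2$ it lies in $\OO_{\leq 2|G|-4}$. Let $\chi\in X_1(G)$, and
  let $x_1,\ldots,x_{2n}$ be linear coordinates on $V$. Then
  \begin{equation}
    x_j\chi\in P_0(G)=\Bigl(\prod_{g\neq 1}L_g\Bigr)^2.
  \end{equation}
  Every element of $L_g$ has the form $y\mapsto a(gy-y)$ with $a\in V^*$.
  It is thus the restriction to the diagonal of the linear form
  $a(gy-x)$, which vanishes for $x=gy$. Hence
  $\prod_{g\neq 1}L_g\subseteq\fc_{\{1\}}$. Now \eqref{derivfla} gives
  \begin{equation}
    (2|G|-3+2n)\,\chi=\sum_{j=1}^{2n}
    \frac{\partial(x_j\chi)}{\partial x_j}\in\{\OO^G,\OO\},
  \end{equation}
  and so $\chi\in B$.
\end{proof}

To compare different subgroups, we attach to each coset $Kg$ the space
of linear forms
\begin{equation}
  A_{Kg}:=\{\,y\mapsto a(gy-y)\mid a\in(V^*)^K\,\}\subseteq L_g.
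\end{equation}
It does not depend on the representative $g$, since $a$ is
$K$-invariant. For subgroups $K\subseteq H$, let $A(H,K)$ be the product
of the spaces $A_{Kg}$ over the cosets $Kg\subseteq H$ other than $K$,
each taken once.

\begin{lemma}\label{cosets}
  Let $K\subseteq H$ be subgroups of $G$.
  \begin{enumerate}
  \item[(i)] For every $g\in G$, we have $L_g=A_{Kg}+(L_g\cap L_K)$.
  \item[(ii)] We have $\fd_H\,A(H,K)\subseteq\fd_K$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Choose a $G$-invariant Hermitian inner product on $V$. Then
  $\pi_K$ is the orthogonal projection onto $V^K$. Suppose that
  $y\in V^K$ is a common zero of $A_{Kg}$. This means that
  $\pi_K(gy)=y$. As $gy$ and $y$ have the same length, it follows that
  $gy=y$. So $A_{Kg}$ and $L_g$ have the same common zeros in $V^K$, and
  their restrictions to $V^K$ are the same subspace of $(V^K)^*$. Given
  $\ell\in L_g$, choose $\ell'\in A_{Kg}$ with the same restriction to
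  $V^K$. Then $\ell-\ell'\in L_g\cap L_K$.

  (ii) Let $g_1,\ldots,g_s$ represent the cosets $Kg\subseteq H$ other
  than $K$, and let $a_1,\ldots,a_s\in(V^*)^K$. The form $a_i(g_iy-x)$
  vanishes when $x=kg_iy$ with $k\in K$. Hence multiplication by
  $\prod_ia_i(g_iy-x)$ sends $\II_H$ into $\II_K$, and $\widetilde\II_H$
  into $\widetilde\II_K$. Now restrict to the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mtt}]
  We show that $\fd_H^{\,r+2}P_r(H)\subseteq B$ by induction on $r$, for
  all subgroups $H$ with $r\leq 2|H|-2$ at once. We may thus assume that
  \begin{equation}\label{indhyp}
    \fd_K^{\,r+1}P_{r-1}(K)\subseteq B
    \qquad\text{whenever }r\leq 2|K|-2;
  \end{equation}
  for $r=0$ this holds because $P_{-1}(K)=0$. Fix $H$, and for a subset
  $S\subseteq G\setminus\{1\}$ write $Q(S):=\prod_{g\in S}L_g^2$.

  \begin{claim}\label{descent}
    For every subgroup $K\subseteq H$ with $r\leq 2|K|-2$,
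    \begin{equation}
      \fd_H^{\,r+2}\,Q(H\setminus K)\,X_r(K)\subseteq B.
    \end{equation}
  \end{claim}

  Let us first see that the claim suffices. Let $T\subseteq\Sigma(H)$
  have $r$ elements, and let $K$ be the subgroup generated by the
  elements of $H$ which occur in $T$. Then $T\subseteq\Sigma(K)$, so
  $r\leq 2|K|-2$, and
  \begin{equation}
    \prod_{\sigma\in\Sigma(H)\setminus T}L_\sigma
    =Q(H\setminus K)\prod_{\sigma\in\Sigma(K)\setminus T}L_\sigma.
  \end{equation}
  For $\tau\in T$, multiplication by $L_\tau$ sends the last product
  into $P_{r-1}(K)$. By \eqref{genfla}, $L_K=\sum_{\tau\in T}L_\tau$, so
  the last product is contained in $X_r(K)$. Summing the claim over all
  $T$ gives $\fd_H^{\,r+2}P_r(H)\subseteq B$.

  We prove the claim by descending induction on $|K|$. Expand each factor
  of $Q(H\setminus K)$ by Lemma \ref{cosets}(i). Every coset of $K$ has
  $|K|$ elements, and each of them occurs twice. So the term in which all
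  factors are of the form $A_{Kg}$ equals $A(H,K)^{2|K|}$. Any other term
  has a factor $L_g\cap L_K$. Therefore
  \begin{equation}\label{expand}
    Q(H\setminus K)\subseteq A(H,K)^{2|K|}
    +\sum_{g\in H\setminus K}(L_g\cap L_K)\,L_g\,
    Q\bigl(H\setminus(K\cup\{g\})\bigr).
  \end{equation}

  Consider the first term. Since $2|K|\geq r+2$, Lemma \ref{cosets}(ii)
  gives
  \begin{equation}
    \fd_H^{\,r+2}A(H,K)^{2|K|}X_r(K)\subseteq\fd_K^{\,r+2}X_r(K).
  \end{equation}
  The right-hand side lies in $B$ by Lemma \ref{step} and
  \eqref{indhyp}. When $K=H$ there are no other terms, so this also
  starts the descending induction.

  Now consider the term of \eqref{expand} indexed by $g$. Let
  $K'\subseteq H$ be the subgroup generated by $K$ and $g$. Then
  $|K'|>|K|$, and $L_{K'}=L_K+L_g$ by \eqref{genfla}. The product of
  this term with $X_r(K)$ equals $Q(H\setminus K')\,Y$, where
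  \begin{equation}
    Y:=(L_g\cap L_K)\,L_g\,Q\bigl(K'\setminus(K\cup\{g\})\bigr)\,X_r(K).
  \end{equation}
  As the claim holds for $K'$, it is enough to show that
  $Y\subseteq X_r(K')$.

  All factors of $Y$ lie in $\Sym(L_{K'})$, and their degrees add up to
  \begin{equation}
    2(|K'|-|K|)+(2|K|-2-r)=2|K'|-2-r.
  \end{equation}
  Next, both $L_KY$ and $L_gY$ are contained in
  \begin{equation}\label{exchange}
    L_g^2\,Q\bigl(K'\setminus(K\cup\{g\})\bigr)\,L_K\,X_r(K).
  \end{equation}
  Indeed, in $L_KY$ we enlarge the factor $L_g\cap L_K$ to $L_g$, and in
  $L_gY$ we enlarge it to $L_K$. Finally, \eqref{exchange} is contained
  in
  \begin{equation}
    Q(K'\setminus K)\,P_{r-1}(K)\subseteq P_{r-1}(K').
  \end{equation}
  Hence $L_{K'}Y\subseteq P_{r-1}(K')$, and $Y\subseteq X_r(K')$. This
  proves the claim and the theorem.
\end{proof}

\section{Proof of Theorems \ref{mt} and \ref{liethm}}
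Take $H=G$ and $r=2|G|-2$ in Theorem \ref{mtt}. Then $P_r(G)=\C$,
$\fc_G=\OO$, and $\widetilde\fc_G=\fm$, so
\begin{equation}\label{final}
  \OO=\{\OO^G,\OO\}+\OO_{\leq 2|G|-4},\qquad
  \fm^{2|G|}\subseteq\{\OO^G_{\geq 3},\OO\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mt}]
  (i) The subspace $\{\OO^G,\OO\}$ is graded, so by \eqref{final} it
  contains $\OO_d$ for all $d>2|G|-4$. Averaging over $G$ then gives
  $\OO^G_d\subseteq\{\OO^G,\OO^G\}$ for the same $d$.

  (ii) Let $p_1,q_1,\ldots,p_n,q_n$ be Darboux coordinates. Give each
  $q_i$ weight $1$ and each $p_i$ weight $-1$. This defines a symplectic
  action of $\C^*$. Let $G\subset\C^*$ be the group of $m$-th roots of
  unity, so that $\OO^G$ is spanned by the monomials of weight divisible
  by $m$. Put $z:=\sum_ip_iq_i$. We show that the invariant $z^{m-2}$,
  which has degree $2m-4$, does not lie in $\{\OO^G,\OO\}$.

  Otherwise, $z^{m-2}$ is a linear combination of brackets $\{f,h\}$ of
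  monomials of weights $jm$ and $-jm$, for various integers $j$, with
  $\deg f+\deg h=2m-2$. If $j\neq 0$, both monomials have degree at least
  $m$, which is impossible. So each $f$ has weight zero, and is a
  product of functions $p_aq_b$. By \eqref{leibniz},
  \begin{equation}
    z^{m-2}\in\sum_{a,b}\{p_aq_b,\OO\}=\mathfrak{gl}_n\cdot\OO,
  \end{equation}
  for the standard action of $\GL_n(\C)<\Sp_{2n}(\C)$. This action on
  $\OO$ is completely reducible, so $\mathfrak{gl}_n\cdot\OO$ contains no
  nonzero $\GL_n(\C)$-invariant. As $z$ is $\GL_n(\C)$-invariant, we have
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liethm}]
  Let $d\geq\max(2|G|,\,|G|+5)$. We must show that $\OO^G_d$ is spanned
  by brackets of invariants of degree less than $d$. By \eqref{final}
  and averaging, it is spanned by brackets $\{f,h\}$ of homogeneous
  invariants with $\deg f\geq 3$.

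  By Noether's theorem \cite{No}, we may assume that $f$ is a product of
  homogeneous invariants of degree at most $|G|$. The shortest initial
  segment of this product which has degree at least three has degree at
  most $|G|+2$. So if $\deg f\geq|G|+5$, then $f=f_1f_2$ with
  $f_1,f_2\in\OO^G_{\geq 3}$. Applying \eqref{leibniz} repeatedly, we
  reduce to the case $3\leq\deg f\leq|G|+4$. Then $\deg f<d$, and
  $\deg h=d+2-\deg f<d$.
\end{proof}

\section{Proof of Corollaries \ref{dimcor} and \ref{quantcor}}
For the first corollary we need the first fundamental theorem of
invariant theory, in the following form.

\begin{theorem}[\cite{We}]\label{fft}
  Let $M$ be a finite-dimensional complex vector space. The polynomial
  invariants of $\GL(M)$ on finitely many vectors and covectors are
  generated by those of degree two. The same holds for the invariants of
  $\Sp(M)$ or $\Orth(M)$ on finitely many vectors, when $M$ has a
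  nondegenerate alternating or symmetric form. The invariants of
  $\SO(M)$ are generated, as a module over those of $\Orth(M)$, by $1$
  and the determinants formed from $\dim M$ of the vectors.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{dimcor}]
  Put $N:=|G|$. If $N=1$, then $\HP_0(\OO^G,\OO)=0$, so let $N\geq 2$.
  Write $V=\bigoplus_UU\otimes M_U$, where $U$ runs over the irreducible
  representations of $G$ which occur in $V$. The centralizer $Z$ of $G$
  in $\Sp(V)$ is a product of classical groups. It has a factor
  $\Sp(M_U)$ for each orthogonal $U$, a factor $\Orth(M_U)$ for each
  symplectic $U$, and a factor $\GL(M_U)$ for each pair $\{U,U^*\}$ with
  $U\not\cong U^*$, in which case $M_{U^*}\cong M_U^*$. The Lie algebra
  of $Z$ acts on $\OO$ by the fields $\xi_f$ with $f\in\OO^G_2$. By
  complete reducibility, the invariants $\OO^{Z^\circ}$ of the identity
  component therefore surject onto $\HP_0(\OO^G,\OO)$. In view of Theorem
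  \ref{mt}, it suffices to bound the dimension of
  $\OO^{Z^\circ}_{\leq 2N-4}$.

  The $M_U$ are irreducible and pairwise nonisomorphic representations
  of $Z$, so $\End_Z(V)=\bigoplus_U\End(U)$ is spanned by $G$. Hence
  $\OO^Z_2$ is spanned by the quadratic forms $x\mapsto\omega(x,gx)$,
  $g\in G$. Such a form changes sign when $g$ is replaced by $g^{-1}$, so
  $s:=\dim\OO^Z_2\leq N/2$. By Theorem \ref{fft}, $\OO^Z_2$ generates
  $\OO^Z$. Thus
  \begin{equation}
    \dim\OO^Z_{\leq 2N-4}\leq\binom{s+N-2}{s}<2^{3N/2}.
  \end{equation}
  Again by Theorem \ref{fft}, the $\OO^Z$-module $\OO^{Z^\circ}$ has a
  set of homogeneous generators of size at most
  \begin{equation}
    \prod_{U\text{ symplectic}}\Bigl(1+\binom{\dim U}{\dim M_U}\Bigr)
    \leq\prod_{U\text{ symplectic}}2^{\dim U}\leq 2^{N/2}.
  \end{equation}
  For the last inequality, note that $\dim U\leq(\dim U)^2/2$ for
  symplectic $U$, and $\sum_U(\dim U)^2\leq N$. Multiplying the two
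  bounds gives $\dim\HP_0(\OO^G,\OO)<4^N$.

  The last assertion follows, since both the dimension and the top
  degree are now bounded in terms of $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quantcor}]
  Let $a\in\cA_{\leq d}$ with $d>2|G|-4$. By Theorem \ref{mt}, the image
  of $a$ in $\OO^G_d$ is a sum of brackets of homogeneous invariants.
  Lifting these invariants to $\cA$ shows that
  $a\in\cA_{\leq d-1}+[\cA,\cA]$. Induction on $d$ proves
  \eqref{quantfla}. Characters vanish on $[\cA,\cA]$, so two characters
  which agree on $\cA_{\leq 2|G|-4}$ are equal. In characteristic zero, a
  finite-dimensional semisimple module is determined up to isomorphism by
  its character.
\end{proof}

\end{document}
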